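\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{{\overline B}}
\def\s{\mathfrak{s}}
\def\Sign{\mbox{\normalfont\scshape Sign}}
\def\Euc{\mbox{\normalfont\scshape Euclid}}
\def\Cot{\mbox{\normalfont\scshape Cot}}
\def\Feas{\mbox{\normalfont\scshape Feas}}
\def\Opt{\mbox{\normalfont\scshape Opt}}
\def\Count{\mbox{\normalfont\scshape Count}}
\def\Proj{\mbox{\normalfont\scshape Proj}}
\def\Frob{\mbox{\normalfont\scshape Frob}}
\def\wid{\operatorname{width}}
\def\qed{\hfill $\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.4cm}

\begin{center}
{\Large\bf The sign of a Dedekind sum\\ and lattice points in fixed dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
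\end{center}

{\footnotesize
{\it Abstract:} Let $\s(a,b)$ be the classical Dedekind sum. We study the problem of deciding whether $\s(a,b)>0$. We prove that, under reductions of polynomial size and polylogarithmic depth, it is equivalent to the Euclidean algorithm and to each of the following problems in any fixed dimension $d\geq2$: evaluating Dedekind cotangent sums, integer programming, counting the lattice points of a polytope, counting their projections, and computing Frobenius numbers. Thus either all of these problems have fast parallel algorithms, or none of them has. We deduce that all of them can be solved in space $\sqrt n\,(\log n)^{O(1)}$, where $n$ is the input length, and that their worst case reduces to the average case of the Euclidean algorithm.\par}


\section{Introduction}

For relatively prime positive integers $a$ and $b$, the {\bf Dedekind sum} is
\[ \s(a,b)=\frac1{4b}\sum_{k=1}^{b-1}\cot\frac{\pi ka}{b}\cot\frac{\pi k}{b}\ . \]
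Dedekind's reciprocity law expresses $\s(a,b)$ through $\s(b,a)$, and $\s(a,b)$ depends only on $a$ mod $b$. Hence one run of the Euclidean algorithm evaluates the sum.

Many generalizations of $\s(a,b)$, among them Zagier's higher-dimensional sums, are special cases of Beck's {\bf Dedekind cotangent sums} \cite{beck}. Up to normalization, these are
\begin{equation}\label{cotsum}
\sum_{k\bmod a}\ \prod_{j=1}^d\cot^{(m_j)}\pi\left(\frac{ka_j}{a}+z_j\right),
\end{equation}
with singular terms omitted. Beck observed that for $d>2$ the reciprocity law no longer provides an algorithm. He obtained polynomial-time computability from Barvinok's theorem on lattice points in polyhedra \cite{barvinok} instead. That theorem belongs to a family of polynomial-time algorithms in fixed dimension, together with those of Lenstra \cite{lenstra}, Kannan \cite{kannan}, and Barvinok and Woods \cite{bw}.

How much harder are these higher-dimensional problems than the classical one? We answer this question for parallel computation. Up to logarithmic factors in the depth, they are no harder at all. A single bit of the classical Dedekind sum is already as hard as each of them.

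\begin{definition}\label{red}
We write $X\preceq Y$ if the problem $X$, on inputs of length $n$, is solved by a logspace-uniform family of Boolean circuits of size $n^{O(1)}$ and depth $(\log n)^{O(1)}$ which may contain oracle gates for instances of $Y$ of length $O(n)$. If $X\preceq Y$ and $Y\preceq X$, we call $X$ and $Y$ {\bf equivalent}.
\end{definition}

The relation $\preceq$ is transitive. Without oracle gates, such circuits define the class NC. Numbers are written in binary. A polytope $P\subset\R^d$ is given by any number of inequalities with integer coefficients, including upper and lower bounds for each variable. Our main result is proved in sections \ref{hecke} to \ref{proj}:

\begin{theorem}\label{main}
For every fixed $d\geq2$ the following problems are equivalent.
\begin{description}
\item[$\Sign$:] Given relatively prime $0<a<b$, decide whether $\s(a,b)>0$.
\item[$\Euc$:] Given $0<a<b$, compute the continued fraction of $a/b$.
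\item[$\Cot_d$:] Evaluate the rational number {\rm(\ref{cotsum})}, with at most $d$ factors, all $m_j\leq d$, and all $z_j=0$.
\item[$\Feas_d$:] Decide whether a polytope $P\subset\R^d$ contains an integer point.
\item[$\Opt_d$:] Find a point of $P\cap\Z^d$, if there is one, that maximizes a given linear form.
\item[$\Count_d$:] Compute $\#(P\cap\Z^d)$.
\item[$\Proj_d$:] Compute $\#\,T(P\cap\Z^d)$ for a given linear map $T:\Z^d\to\Z^d$.
\item[$\Frob_d$:] Given $d+1$ positive integers with greatest common divisor $1$, find the largest integer that is not a nonnegative integer combination of them.
\end{description}
\end{theorem}

So if the sign of $\s(a,b)$ can be found in NC, then the problems solved by Lenstra, Kannan, Barvinok, and Barvinok and Woods that are listed above lie in NC in every fixed dimension. If one of them is P-hard in some fixed dimension, then $\Sign$ and $\Euc$ are P-hard under NC Turing reductions. We do not decide whether either alternative holds.

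For general shifts $z_j$, the natural output is a short formula. Sums with $m_j>0$ are obtained by differentiating it.

\begin{theorem}\label{formula}
Fix $d$. Given $a,a_1,\dots,a_d\in\N$, circuits as in Definition \ref{red} with oracle $\Sign$ compute an identity of meromorphic functions
\[ \sum_{k\bmod a}\ \prod_{j=1}^d\cot\pi\left(\frac{ka_j}{a}+z_j\right)=a\sum_\nu\gamma_\nu\prod_{\lambda\in L_\nu}\cot\pi(\lambda\cdot z) \]
with $n^{O(1)}$ terms. Here $\gamma_\nu\in\{\pm1,\pm i\}$, and $L_\nu$ consists of at most $d$ nonzero integer vectors.
\end{theorem}

Our reductions also have an unconditional consequence, proved in section \ref{proj}:

\begin{theorem}\label{space}
For fixed $d$, every problem in Theorems \ref{main} and \ref{formula} can be solved deterministically with work space $\sqrt n\,(\log n)^{O(1)}$.
\end{theorem}

The proof uses Williams's simulation of time $t$ in space $O(\sqrt{t\log t})$ \cite{williams}. Applying that simulation directly to Barvinok's algorithm would give a bound whose exponent grows with $d$.

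Finally, we show in section \ref{average} that it would suffice to parallelize the Euclidean algorithm on a small fraction of its inputs.

\begin{theorem}\label{avg}
Fix $\kappa\in\N$. Suppose that, for every large $N$, an oracle with input $(N,\alpha,\beta)$ returns the continued fraction of $\alpha/\beta$ for at least $N^{-\kappa}4^N$ relatively prime pairs $0<\alpha<\beta\leq2^N$. Its other answers may be arbitrary. Then every problem in Theorem \ref{main} is solved by randomized circuits of polynomial size and polylogarithmic depth with this oracle. On every input they give the correct answer with probability at least $1/2$, and otherwise report failure.
\end{theorem}


\section{Various algorithms and reductions}\label{history}

Greatest common divisors of polynomials can be computed in NC \cite{bgh}. For integers this is a well-known open problem \cite{ghr}; Chor and Goldreich \cite{cg} achieved parallel time $O(n/\log n)$.

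The closest predecessor of Theorem \ref{main} concerns the plane. Deng \cite{deng} reduced the Euclidean algorithm to integer programming in two variables, and Shallcross, Pan, and Lin-Kriz \cite{spl} proved the converse. We know of no such result for more variables, for counting, or for Dedekind sums.

Our reductions {\it to} $\Euc$ adapt sequential techniques. Lattice reduction by few planar steps goes back to Eisenbrand and Rote \cite{er} and to Hanrot, Pujol, and Stehl\'e \cite{hps}; Lemma \ref{reduce} is a version of their idea. Lemma \ref{cone} uses Barvinok's decomposition \cite{barvinok,bp}. Section \ref{proj} follows the method of Kannan \cite{kannan} in the form given by Eisenbrand and Shmonin \cite{es}. There we have to remove every long sequential search, including the binary search for an optimum.

The reduction {\it from} $\Euc$ to $\Sign$ uses the Dedekind sums that occur in the Petersson-Knopp identity \cite{knopp}. Instead of adding them, we take differences, and these reveal the convergents of a fraction modulo small primes. The sizes of these sums near a single Farey point were studied by Girstmair \cite{girstmair}. Isolating a lattice vector by a congruence is a familiar device in search-to-decision reductions \cite{sd}. Section \ref{average} hides a basis by sampling random lattice vectors, as is done in lattice cryptography \cite{dvw}.

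We call a computation {\bf elementary} if it is in NC. Examples are arithmetic and rounding with rational numbers (stored without cancellation), integer square roots, sums and products of polynomially many integers or matrices of fixed size, sorting, and Chinese remaindering for primes of size $n^{O(1)}$; see \cite{bch,ghr}. An inverse modulo $r$ lifts elementarily to an inverse modulo $r^k$, for $k=n^{O(1)}$, by Newton iteration. Throughout, $n$ is large and implied constants may depend on the fixed parameters.

For a reduced fraction $\xi=\alpha/\beta\in(0,1)$, put $S(\xi)=12\,\s(\alpha,\beta)$. Then $S(1-\xi)=-S(\xi)$. The formula of Barkan, Hickerson, and Knuth \cite{hickerson,knuth} gives, for either expansion $\xi=[0;c_1,\dots,c_t]$,
\begin{equation}\label{bhk}
S(\xi)=c_1-c_2+c_3-\dots\pm c_t+O(1)
\end{equation}
with an absolute constant. Define the {\bf height} of a reduced fraction $y=p/q\neq\xi$ as
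\[ h_\xi(y)=\frac1{q^2(\xi-y)}\ . \]
The height of the convergent $p_k/q_k$, $0\leq k<t$, is within $2$ of $(-1)^kc_{k+1}$. Therefore
\begin{equation}\label{heights}
S(\xi)=\sum_y h_\xi(y)+O(\log\beta)\ ,
\end{equation}
where $y$ runs through the $O(\log\beta)$ convergents other than $\xi$. By Legendre's theorem, every fraction with $|h_\xi(y)|>2$ occurs in this sum.

We will find convergents only as members of a longer list. This is enough:

\begin{lemma}\label{list}
Let $0<a<b<2^n$. Suppose a list of $n^{O(1)}$ integer pairs $(p,q)$ with $q\geq1$ contains every convergent of $a/b$ in lowest terms, except possibly the last. Then the continued fraction of $a/b$ can be computed from the list elementarily.
\end{lemma}

{\it Proof.} The remainders in the Euclidean algorithm are $r_k=|aq_k-bp_k|$. By the best approximation property, $|aq-bp|\geq r_k$ whenever $1\leq q<q_{k+1}$. Also, every positive value of $|aq-bp|$ is at least the last nonzero remainder. For each denominator $Q$ in the list, compute the least positive value of $|aq-bp|$ over the listed pairs with $q\leq Q$. These minima, together with $a$, are exactly the nonzero remainders. Sort them, prepend $b$, and divide consecutive terms. \qed


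\section{Proof of the reduction to Dedekind sums}\label{hecke}

Let $0<a<b<2^n$. Put $L=2n+4$ and choose an odd integer $A$ such that $x=A/2^L$ satisfies $|x-a/b|\leq2^{-L}$. Define
\[ Y=\left\{y\in\Q\setminus\{x\}:\ |h_x(y)|\geq n^{-2}\right\},\qquad Y_0=\left\{y\in Y:\ |h_x(y)|\geq\tfrac13\right\}. \]
If $p/q\in Y$, then $1/(2^Lq)\leq|x-p/q|\leq n^2/q^2$. Hence $q\leq n^22^L$, and $p,q$ have $O(n)$ bits. The elements with $Q\leq q<2Q$ lie within $n^2/Q^2$ of $x$ and are more than $1/(4Q^2)$ apart. Summing over dyadic $Q$ gives $\#Y=O(n^3)$.

Call a prime $\ell$ {\bf good} if the elements of $Y\cup\{x\}$ have denominators prime to $\ell$ and are pairwise incongruent mod $\ell$. Any other prime divides one of $O(n^6)$ nonzero integers with $O(n)$ bits, so there are only $O(n^7)$ such primes.

Cut the primes in $[n^9,2n^9]$ into disjoint {\bf blocks} $(\ell_0,\ell_1,\dots,\ell_n)$, ignoring any left over. There are $\gg n^8/\log n$ blocks, so some block consists of good primes. We call it a good block. We do not know which blocks are good, and so we treat all of them in parallel. The {\bf fingerprint} of $y$ with respect to a block is
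\[ (y\bmod\ell_1,\ \dots,\ y\bmod\ell_n)\ . \]
The remaining prime $\ell_0$ will tell us which residues belong to the same $y$.

Recovering a fraction from its residues normally requires the Euclidean algorithm. For neighboring Farey fractions it does not.

\begin{lemma}\label{decode}
Suppose that for each block we have a list of $n^{O(1)}$ vectors of residues, and that the list of a good block contains the fingerprints of all $y\in Y_0$. Then the continued fraction of $a/b$ can be computed elementarily.
\end{lemma}

{\it Proof.} Let $y=p/q$ and $y'=p'/q'$ be consecutive convergents of $a/b$, and let $y''=(p+p')/(q+q')$. Each of these three fractions has a denominator $Q\leq2b$ and is within $2/Q^2$ of $a/b$. For $y''$ this follows from $|(q+q')a/b-(p+p')|\leq1/q'$ and $q+q'\leq2q'$. Since $Q^22^{-L}\leq1/4$, all three belong to $Y_0$.

With $\varepsilon=p'q-pq'=\pm1$ we have $y'-y=\varepsilon/(qq')$ and $y''-y=\varepsilon/(q(q+q'))$. Thus
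\begin{equation}\label{square}
q^2=\varepsilon\left(\frac1{y''-y}-\frac1{y'-y}\right),\qquad pq=y\,q^2\ .
\end{equation}
For each block, each triple of listed vectors, and each $\varepsilon$, evaluate (\ref{square}) modulo $\ell_1,\dots,\ell_n$, unless a division by zero occurs. Lift the two results to least nonnegative integers $\sigma,\tau$ by Chinese remaindering. If $\sigma$ is a positive square and $\sqrt\sigma$ divides $\tau$, record the pair $(\tau/\sqrt\sigma,\sqrt\sigma)$.

Since $0\leq pq\leq q^2<4^n\leq\ell_1\cdots\ell_n$, a good block records every convergent but the last. Now apply Lemma \ref{list}. \qed

Fix a block and an index $1\leq i\leq n$, and put $m=\ell_0\ell_i$. For residues $u$ mod $\ell_0$ and $v$ mod $\ell_i$, let $j\in[0,m)$ be the integer with $j\equiv-u$ mod $\ell_0$ and $j\equiv-v$ mod $\ell_i$. Put
\[ x_{u,v}=\frac{x+j}{m}\in(0,1)\ . \]
The numbers $S(x_{u,v})$ are terms of the Petersson-Knopp identity of level $m$. With $u_0,v_0$ denoting the residues of $x$ itself, define
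\[ \Delta(u,v)=S(x_{u,v})-S(x_{u,v_0})-S(x_{u_0,v})+S(x_{u_0,v_0})\ . \]

\begin{lemma}\label{difference}
Suppose the block is good, $y\in Y_0$, and $u\equiv y$ {\rm mod} $\ell_0$. Then $|\Delta(u,v)|\geq m/4$ if $v\equiv y$ {\rm mod} $\ell_i$, and $|\Delta(u,v)|\leq m/16$ otherwise.
\end{lemma}

{\it Proof.} First let $u,v$ be arbitrary. The map $w\mapsto(w+j)/m$ is a bijection of $\Q$. It sends a reduced fraction $w=p/q$ to a fraction with reduced denominator $mq/g_w$, where $g_w=\gcd(p+jq,m)$. Therefore
\[ h_{x_{u,v}}\left(\frac{w+j}m\right)=\frac{g_w^2}{m}\,h_x(w)\ . \]
We apply (\ref{heights}) to $x_{u,v}$ and replace its convergents by the images of $Y$. An image that is not a convergent has height at most $2$ in absolute value, and there are $O(n^3)$ images. A convergent that is not such an image has height at most $mn^{-2}$ in absolute value, and there are $O(n)$ convergents. As $m\geq n^{18}$, we obtain
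\[ S(x_{u,v})=\frac1m\sum_{w\in Y}g_w^2\,h_x(w)+O\left(\frac mn\right). \]
Writing $[\,\cdot\,]$ for the indicator of a congruence, we have
\[ g_w^2=\Big(1+(\ell_0^2-1)\,[w\equiv u\bmod\ell_0]\Big)\Big(1+(\ell_i^2-1)\,[w\equiv v\bmod\ell_i]\Big). \]
No element of $Y$ is congruent to $x$ modulo either prime. Hence only the product of the two indicators survives in $\Delta$:
\[ \Delta(u,v)=\frac{(\ell_0^2-1)(\ell_i^2-1)}{m}\sum_{\substack{w\in Y\\ w\equiv u\bmod\ell_0\\ w\equiv v\bmod\ell_i}}h_x(w)+O\left(\frac mn\right). \]
The factor in front of the sum is $(1-o(1))m$. Now let $u\equiv y$. Then $y$ is the only element of $Y$ in its class mod $\ell_0$. So the sum equals $h_x(y)$ if $v\equiv y$, and is empty otherwise. \qed

The cancellation here is exact, so large partial quotients elsewhere in $x$ do no harm. It remains to distinguish the two cases by signs alone.

\begin{theorem}\label{sign}
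$\Euc\preceq\Sign$, and all oracle calls can be made simultaneously.
\end{theorem}

{\it Proof.} A reduced fraction $\xi=\alpha/\beta\in(0,1)$ has a unique expansion $[0;c_1,\dots,c_t]$ with $t$ even. Put
\[ M(\xi)=\prod_{k=1}^t\begin{pmatrix}c_k&1\\1&0\end{pmatrix}=\begin{pmatrix}\beta&\beta'\\\alpha&\alpha'\end{pmatrix}. \]
Then $\beta\alpha'-\alpha\beta'=1$ and $0<\beta'<\beta$. So $M(\xi)$ is determined by the inverse of $\alpha$ mod $\beta$, and we need not know the $c_k$.

Consider
\[ \xi_1=x_{u,v},\qquad\xi_2=1-x_{u,v_0},\qquad\xi_3=1-x_{u_0,v},\qquad\xi_4=x_{u_0,v_0}\ . \]
Each has a reduced denominator $2^Lm'$ with $m'\mid m$, found by trial division. We invert its numerator mod $2m'$ by exhaustive search and lift the inverse to $(2m')^L$. Thus the four matrices $M(\xi_k)$ can be computed elementarily.

Let $T=\lfloor m/8\rfloor$, $\xi_+=[0;T+1,1]$, and $\xi_-=[0;1,T+1]$. The first column of
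\[ M(\xi_1)M(\xi_2)M(\xi_3)M(\xi_4)M(\xi_\pm) \]
gives a reduced fraction $\eta_\pm\in(0,1)$ with $O(n)$ bits. Its continued fraction is the concatenation of five expansions of even length. By (\ref{bhk}),
\[ S(\eta_\pm)=\Delta(u,v)\pm T+O(1)\ . \]
We ask the oracle about $\eta_+$ and $\eta_-$, and {\it accept} $(i,u,v)$ if the answers agree. By Lemma \ref{difference}, if the block is good and $u\equiv y$ mod $\ell_0$ with $y\in Y_0$, we accept exactly when $v\equiv y$ mod $\ell_i$.

We run these $n^{O(1)}$ tests in parallel. For each block and each $u$, we list the vector whose $i$th entry is the least accepted $v$, or $0$ if there is none. Lemma \ref{decode} applies to these lists. \qed


\section{Two variations}\label{var}

We keep the notation of section \ref{hecke}. Fingerprints can also be found by testing for short vectors. For integers $0\leq t\leq L+2$, put
\[ \|(p,q)\|_t=\max\left(2^{-t}|q|,\ 2^t|qx-p|\right),\qquad\Lambda_{u,v}=\{(p,q)\in\Z^2:\ m\mid p+jq\}\ . \]
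The unit ball of this norm has area $4$, and
\begin{equation}\label{det}
|\det(w,w')|\leq2\,\|w\|_t\,\|w'\|_t\ .
\end{equation}

\begin{lemma}\label{gap}
Let $y=p/q\in Y_0$ and $2^{t-1}<q\leq2^t$. Then $t\leq L+2$, $\|(p,q)\|_t\leq6$, and every nonzero integer vector has norm at least $1/12$. Suppose moreover that the block is good and $u\equiv y$ {\rm mod} $\ell_0$. If $v\equiv y$ {\rm mod} $\ell_i$, then $(p,q)\in\Lambda_{u,v}$. Otherwise $\Lambda_{u,v}$ has no nonzero vector of norm at most $n$.
\end{lemma}

{\it Proof.} The first two bounds follow from $2^{-L}\leq|qx-p|\leq3/q$. Nonzero multiples of $(p,q)$ have norm greater than $1/2$. All other nonzero integer vectors have norm at least $1/12$ by (\ref{det}).

The case $v\equiv y$ is the definition of $\Lambda_{u,v}$. Conversely, write a nonzero vector of $\Lambda_{u,v}$ of norm at most $n$ as $k(p',q')$, with $(p',q')$ primitive. Then $|k|\leq12n$, so $k$ is prime to $m$ and $(p',q')\in\Lambda_{u,v}$. In particular $q'\neq0$. Since $|q'|\,|q'x-p'|\leq n^2$, the fraction $p'/q'$ lies in $Y\cup\{x\}$. It is congruent to $y$ mod $\ell_0$, so it equals $y$, and $v\equiv y$. \qed

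\begin{theorem}\label{planar}
$\Euc\preceq\Feas_2$ and $\Euc\preceq\Frob_2$.
\end{theorem}

{\it Proof.} It suffices to distinguish the two cases of Lemma \ref{gap}. We then list one vector of accepted residues for each block and each pair $(u,t)$, and apply Lemma \ref{decode}.

With $\Feas_2$, we ask for integers $q,k$ such that $1\leq q\leq2^t$ and $|qx-(mk-jq)|\leq6\cdot2^{-t}$.

With $\Frob_2$, we estimate the first minimum $\lambda_1$ of $\Lambda_{u,v}$ within a constant factor. Put $a_3=2^Lm$ and $G=2^{L+2}a_3$. Choose integers
\[ a_1\in[G2^{-t},2G2^{-t}],\qquad a_2\in[G2^{t-L},2G2^{t-L}] \]
with $a_1\equiv-(A+2^Lj)$ and $a_2\equiv1$ mod $a_3$. In the coordinates $q$ and $r=Aq-2^Lp$, our lattice is
\[ \{(q,r)\in\Z^2:\ a_1q+a_2r\equiv0\bmod a_3\}\ , \]
and the norm is $\max(2^{-t}|q|,2^{t-L}|r|)$. Let $F$ be the Frobenius number of $a_1,a_2,a_3$. By a theorem of Kannan \cite{kannan}, $F+a_1+a_2+a_3$ is the covering radius of the triangle $\{q,r\geq0,\ a_1q+a_2r\leq1\}$ with respect to this lattice. The triangle contains a ball of radius $\asymp1/G$ and is contained in another. So Minkowski's second theorem gives
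\[ F+a_1+a_2+a_3\asymp G\lambda_2\asymp Gm/\lambda_1\ , \]
which is the required estimate. \qed


\section{Lattice points and cotangent sums}\label{count}

We turn to the opposite direction. We say that a task can be done {\bf with Euclid} if circuits of polynomial size and polylogarithmic depth do it by calling $\Euc$ on integers with $O(n)$ bits. In this section and the next, the given coefficients have $O(n)$ bits, and systems may have $n^{O(1)}$ inequalities.

\begin{lemma}\label{reduce}
Given a positive definite quadratic form $Q$ with integer Gram matrix, one can find with Euclid a basis $v_1,\dots,v_d$ of $\Z^d$, with $O(n)$ bits, such that
\[ Q\left(\sum x_iv_i\right)\asymp\sum x_i^2\,Q(v_i)\qquad\mbox{for all }x\in\R^d. \]
\end{lemma}

{\it Proof.} We start from the standard basis. Let $B_i$ be the value of $Q$ on the $i$th Gram-Schmidt vector, and let $D_k=B_1\cdots B_k\in\N$. After each step we size-reduce the basis, so that all Gram-Schmidt coefficients have absolute value at most $1/2$. This does not change the $B_i$.

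Let $R=\max_iB_i/B_{i+1}$. If $R<16$, we size-reduce and stop. Then $Q(v_i)\ll B_i$, so $\prod Q(v_i)\ll\det Q$, which gives the assertion.

Otherwise choose $i$ attaining $R$. Projected orthogonally to $v_1,\dots,v_{i-1}$, the vector $\alpha v_i+\beta v_{i+1}$ has value
\[ B_i(\alpha+\mu\beta)^2+B_{i+1}\beta^2\ , \]
where $\mu$ is a Gram-Schmidt coefficient. One call to $\Euc$ yields the last convergent $\alpha/\beta$ of $-\mu$ with $\beta\leq R^{1/4}$. It satisfies $|\alpha+\mu\beta|\leq R^{-1/4}$, so the value above is at most $2B_iR^{-1/2}\leq B_iR^{-1/4}$. Let $\alpha'/\beta'$ be the preceding convergent, or $1/0$ if there is none. Replace $v_i,v_{i+1}$ by $\alpha v_i+\beta v_{i+1}$ and $\alpha'v_i+\beta'v_{i+1}$. This multiplies $D_i$ by at most $R^{-1/4}$ and leaves the other $D_k$ unchanged.

To count the steps, let $D_k^*$ be the least Gram determinant of $k$ independent integer vectors, and put
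\[ V=\sum_{k<d}\log_2(D_k/D_k^*)\geq0\ . \]
Initially $V=O(n)$. A sublattice of rank $k$ has a basis whose last nonzero coordinates, relative to $v_1,\dots,v_d$, are in positions $j_1<\dots<j_k$. Its Gram determinant is therefore at least $B_{j_1}\cdots B_{j_k}\geq R^{-kd}D_k$. Hence $V\leq d^3\log_2R$. So each step lowers $V$ by at least $\max(1,V/(4d^3))$, and there are $O(\log n)$ steps.

Finally, $1\leq D_k\leq2^{O(n)}$ throughout. After size reduction we thus have $Q(v_i)\leq2^{O(n)}$. The least eigenvalue of $Q$ is at least $2^{-O(n)}$, so the $v_i$ and $\mu$ always have $O(n)$ bits. \qed

For any norm within a constant factor of $\sqrt Q$, a shortest nonzero vector has bounded coordinates in this basis. It can therefore be found by trying boundedly many vectors.

\begin{lemma}\label{cone}
Given independent $u_1,\dots,u_d\in\Z^d$, one can find with Euclid $n^{O(1)}$ signs $\varepsilon_\nu$ and bases $(u_{\nu i})_i$ of $\Z^d$, with dual bases $(u^*_{\nu i})_i$, such that for every $v\in\Q^d$
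\[ \sum_{\substack{x\in\Z^d\\ u_i\cdot x\leq u_i\cdot v\ (1\leq i\leq d)}}w^x=\sum_\nu\varepsilon_\nu\prod_{i=1}^d\frac{w^{\lfloor u_{\nu i}\cdot v\rfloor u^*_{\nu i}}}{1-w^{-u^*_{\nu i}}} \]
as rational functions of $w=(w_1,\dots,w_d)$.
\end{lemma}

{\it Proof.} Suppose the cone spanned by the $u_i$ has index $D=|\det(u_1,\dots,u_d)|>1$. By Minkowski's theorem there is a nonzero integer vector $u=\sum\alpha_iu_i$ with all $|\alpha_i|\leq D^{-1/d}$. Lemma \ref{reduce}, applied to the form $D^2\sum\alpha_i^2$, finds one. We may assume that some $\alpha_i$ is positive.

Let $K_i$ be the cone obtained by replacing $u_i$ with $u$. Modulo cones of lower dimension, the indicator function of our cone is $\sum_{\alpha_i\neq0}\operatorname{sgn}(\alpha_i)[K_i]$; see \cite{barvinok,bp}. Each $K_i$ has index at most $D^{1-1/d}$. We treat all $K_i$ in parallel in the same way. After $O(\log n)$ levels we have $n^{O(1)}$ cones of index $1$. The entries grow by a factor of at most $d$ per level, so they keep $O(n)$ bits.

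Now pass to polar cones and translate by $v$. Polarity preserves linear relations between indicator functions, and it turns cones of lower dimension into cones containing lines. The rational generating function is a valuation that vanishes on polyhedra containing lines \cite{bp}. Each remaining cone contributes a product of geometric series. \qed

\begin{theorem}\label{counting}
In fixed dimension, the integer points of a polytope can be counted with Euclid.
\end{theorem}

{\it Proof.} Inequalities with zero left-hand side are checked and removed. Add $\delta^i$ to the right-hand side of the $i$th inequality, where $\delta=2^{-Cn}$ and $C$ is a large constant. This does not change the integer points. Any $d+1$ normal vectors satisfy a nontrivial integer relation with $O(n)$ bits, which the new right-hand sides cannot satisfy. So no $d+1$ of the hyperplanes meet, and the polytope is empty or simple.

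We find its vertices by trying all sets of $d$ inequalities. By Brion's theorem \cite{bp}, its generating function is the sum of those of its vertex cones, which Lemma \ref{cone} provides. Only the normal vectors enter the calls to $\Euc$.

Choose $\lambda=(1,k,\dots,k^{d-1})$ orthogonal to none of the $u^*_{\nu i}$; some $k\leq n^{O(1)}$ will do. Substitute $w_j=e^{\lambda_jt}$. Each term becomes $\pm e^{\gamma t}/\prod_i(1-e^{-\beta_it})$ with integers $\gamma$ and $\beta_i\neq0$. Its constant term at $t=0$ is a fixed rational function of $\gamma,\beta_1,\dots,\beta_d$. The sum of these constant terms is the number of integer points. \qed

\begin{theorem}\label{cot}
$\Cot_d\preceq\Euc$.
\end{theorem}

{\it Proof.} Let $\B_r$ be the $r$th periodic Bernoulli function, with $\B_1(0)=0$, and put
\[ f_m(x)=\frac{(-2i)^{m+1}a^m}{m+1}\left(\B_{m+1}\left(\frac xa\right)-\frac{\B_{m+1}(0)}{a^{m+1}}\right). \]
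By the discrete Fourier series of the Bernoulli functions \cite[section 2]{beck},
\[ \sum_{x=0}^{a-1}f_m(x)\,e^{-2\pi ikx/a}=\begin{cases}\cot^{(m)}(\pi k/a)&\mbox{if }a\nmid k,\\0&\mbox{if }a\mid k.\end{cases} \]
So at $z=0$ the sum (\ref{cotsum}), with its singular terms omitted, equals
\[ a\sum_{\substack{0\leq x_1,\dots,x_d<a\\ a\mid a_1x_1+\dots+a_dx_d}}f_{m_1}(x_1)\cdots f_{m_d}(x_d)\ . \]
On $1\leq x<a$, the function $f_m$ is a polynomial of degree $m+1$. Split the sum according to which $x_j$ vanish, and expand into boundedly many monomials $\prod x_j^{e_j}$. Introduce a variable $t$ with $\sum a_jx_j=at$, and for each $j$ introduce $e_j$ variables between $1$ and $x_j$. The sum of the monomial is then the number of integer points in a polytope of bounded dimension, and Theorem \ref{counting} applies. \qed

{\it Proof of Theorem} \ref{formula}. Let $E(z)=1/(1-e^{2\pi iz})=(1+i\cot\pi z)/2$. Substitute $\cot\pi z=i-2iE(z)$ in each factor and expand. For $J\subseteq\{1,\dots,d\}$ and $\operatorname{Im}z_j>0$, geometric series give
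\[ \sum_{k\bmod a}\ \prod_{j\in J}E\left(\frac{ka_j}a+z_j\right)=a\sum_{x\in\Lambda_J,\ x\geq0}e^{2\pi i\,x\cdot z}\ , \]
where $\Lambda_J=\{x\in\Z^J:\ a\mid\sum a_jx_j\}$. At most $d$ calls to $\Euc$ bring the row $((a_j)_{j\in J},a)$ to the form $(g,0,\dots,0)$ by unimodular column operations. This yields a basis of its kernel, and hence of $\Lambda_J$.

In this basis, Lemma \ref{cone} with $v=0$ writes the last series as a signed sum of $n^{O(1)}$ products of $\#J$ factors $E(\lambda\cdot z)$. When we return to cotangents, the powers of $2$ cancel and we obtain the stated form. By Theorem \ref{sign}, the calls to $\Euc$ can be replaced by calls to $\Sign$. \qed


\section{Proof of the equivalence}\label{proj}

The remaining problems involve a whole family of polytopes $\{Ax\leq\beta\}$ with a common matrix $A$. We first compute, all at once, enough directions to slice any member of the family. Write $\wid_c(P)=\max_Pc\cdot x-\min_Pc\cdot x$.

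\begin{lemma}\label{flat}
There is an integer $W=W(d)$ with the following property. Given an integer matrix $A$ with $d$ columns, one can find with Euclid a list $\mathcal C$ of $n^{O(1)}$ integer vectors, each completed to a basis of $\Z^d$ with $O(n)$ bits, such that the following holds. If $P=\{Ax\leq\beta\}$ contains a ball of radius $2^{-O(n)}$, has diameter at most $2^{O(n)}$, and contains no integer point, then $\wid_c(P)\leq W$ for some $c\in\mathcal C$.
\end{lemma}

{\it Proof.} For any $d$ independent rows $a_1,\dots,a_d$ of $A$ and any integers $e_1,\dots,e_d$ of size $O(n)$, consider the form
\[ Q(c)=\sum4^{e_i}\alpha_i^2\ ,\qquad\mbox{where }c=\sum\alpha_ia_i\ . \]
Clear denominators and apply Lemma \ref{reduce}. Let $\mathcal C$ consist of all basis vectors obtained in this way.

We claim that for each $P$ the rows can be chosen so that
\begin{equation}\label{widths}
\wid_c(P)\asymp\sum|\alpha_i|\wid_{a_i}(P)\qquad\mbox{for all }c\ .
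\end{equation}
The upper bound holds for any rows. For the lower bound, John's theorem provides an origin and a Euclidean norm for which $P$ lies between the balls of radii $1$ and $d$. Scale the nonzero rows so that the inequalities read $a\cdot x\leq1$; this does not affect (\ref{widths}). Then all rows satisfy $|a|\leq1$, and every unit vector $e$ satisfies $a\cdot e\geq1/d$ for some row. Taking $e$ orthogonal to the rows chosen so far, we obtain $d$ rows with determinant at least $d^{-d}$ in absolute value. Cramer's rule gives $|\alpha_i|\leq d^d|c|$. Since $\wid_{a_i}(P)\leq2d$ and $\wid_c(P)\geq2|c|$, the claim follows.

For these rows choose $e_i$ with $2^{e_i}\asymp\wid_{a_i}(P)$. Then $\wid_c(P)\asymp\sqrt{Q(c)}$. So some vector in $\mathcal C$ minimizes the width among nonzero integer vectors, up to a constant factor. By Khinchin's flatness theorem, this minimum is bounded in terms of $d$ when $P$ has no integer point. \qed

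\begin{definition}
A {\bf scheme} is a rooted tree of bounded depth and size $n^{O(1)}$ which processes an integer vector $y$ from a box of fixed dimension and size $2^{O(n)}$. At a {\it branching node}, the signs of $n^{O(1)}$ affine forms in the current vector select a child. At a {\it rounding node}, the integer part of one affine form is appended to the current vector. The forms have rational coefficients with $O(n)$ bits. Each leaf is labeled {\it yes} or {\it no}.
\end{definition}

The children of a branching node can be listed elementarily. Indeed, add to its hyperplanes the walls of a box containing all current vectors. Every cell inside this box contains the barycenter of boundedly many vertices of the arrangement, and there are only $n^{O(1)}$ such barycenters.

The vectors that arrive at a given leaf are the integer points of a polytope of bounded dimension. To see this, write $t=\lfloor f\rfloor$ as $t\leq f<t+1$, clear denominators, and replace each strict inequality $g>0$ by $g\geq1$. Each input $y$ leads to exactly one leaf and one such point. By Theorem \ref{counting}, we can therefore count the inputs with answer {\it yes} with Euclid.

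\begin{lemma}\label{scheme}
Let $A$ be an integer matrix with $d$ columns such that $Ax\leq0$ only for $x=0$. Let $\beta(y)$ be affine in $y$ with integer coefficients. One can construct with Euclid a scheme that answers {\it yes} exactly when $Ax\leq\beta(y)$ has a solution $x\in\Z^d$.
\end{lemma}

{\it Proof.} We use induction on $d$. For $d=0$, one branching suffices.

For $d\geq1$, any $d$ independent rows determine a candidate vertex, which is an affine function of $y$. We branch on the signs of all inequalities at all candidates. If no candidate is feasible, there is no real solution, and we answer {\it no}.

Otherwise add $1/2$ to each right-hand side. The resulting polytope $P_y$ has the same integer points, contains a ball of radius $2^{-O(n)}$, and has diameter at most $2^{O(n)}$. Let $v_I(y)$ be its candidate vertices. We branch on the signs of all its inequalities at all $v_I(y)$, and on the signs of
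\[ c\cdot(v_I(y)-v_J(y))\qquad\mbox{and}\qquad c\cdot(v_I(y)-v_J(y))-W \]
for all $I,J$ and all $c\in\mathcal C$. These signs determine the vertices of $P_y$, the vectors $c\in\mathcal C$ with $\wid_c(P_y)\leq W$, and a vertex minimizing each $c$. If no $c$ has width at most $W$, Lemma \ref{flat} allows us to answer {\it yes}.

Otherwise take the first such $c$ and a minimizing vertex $v_I(y)$, and append $t=\lfloor c\cdot v_I(y)\rfloor$. Every integer point of $P_y$ lies on one of the hyperplanes
\[ c\cdot x=t+k\ ,\qquad 0\leq k\leq W. \]
Since $c$ comes with a basis, we can make $c\cdot x$ a coordinate by a unimodular substitution. Each hyperplane then gives a system of the same kind in $d-1$ unknowns, with parameters $(y,t)$. By induction it has a scheme. We attach these $W+1$ schemes one beneath the leaves of another, and answer {\it yes} if one of them does.

The depth remains bounded and the size polynomial. All nodes on one level are constructed in parallel. \qed

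{\it Proof of Theorem} \ref{main}. We first reduce $\Euc$ to the other problems. Theorem \ref{sign} gives $\Euc\preceq\Sign$, and $\Sign\preceq\Cot_d$ by the definition of $\s(a,b)$. Setting extra variables equal to zero reduces $\Feas_2$ to each of $\Feas_d$, $\Opt_d$, $\Count_d$, and $\Proj_d$. Adjoining multiples of one of the given integers reduces $\Frob_2$ to $\Frob_d$. So Theorem \ref{planar} covers the remaining problems.

Conversely, Theorems \ref{counting} and \ref{cot} reduce $\Count_d$, $\Feas_d$, $\Cot_d$, and $\Sign$ to $\Euc$.

For $\Proj_d$, apply Lemma \ref{scheme} to the system $x\in P$, $Tx=y$, and count the inputs with answer {\it yes}.

For $\Opt_d$, let $c$ be the integer objective vector, and let $B=2^{O(n)}$ be an integer bound for $|c\cdot x|$ on $P$. Use Lemma \ref{scheme} to count the integers $y\in[-B,B]$ for which some $x\in P\cap\Z^d$ has $c\cdot x\geq y$. If the count is not zero, it equals the optimum plus $B+1$. To find an optimal point, fix $c\cdot x$ at the optimum, and then maximize and fix $x_1,\dots,x_d$ in turn.

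For $\Frob_d$, recall that the Frobenius number of $a_0,\dots,a_d$ is less than $B=\max a_i^2$. Apply Lemma \ref{scheme} to the system $x\geq0$, $\sum a_ix_i=y$, with $-1\leq y\leq B$. For all leaves labeled {\it no}, maximize $y$ in parallel as in the last paragraph. The largest result is the Frobenius number. \qed

{\it Proof of Theorem} \ref{space}. Sch\"onhage's algorithm \cite{schoenhage} solves $\Euc$ in time $n(\log n)^{O(1)}$ on a multitape Turing machine. Williams \cite{williams} proved that such a machine with running time $t\geq n$ can be simulated in space $O(\sqrt{t\log t})$. Hence each output bit of $\Euc$ is computable in space $\sqrt n\,(\log n)^{O(1)}$.

Take the circuit that reduces our problem to $\Euc$. To evaluate a gate, run its algorithm and recompute each input bit recursively whenever it is read. At any moment at most one computation per level of the circuit is suspended. There are $(\log n)^{O(1)}$ levels, and every oracle gate has $O(n)$ inputs. This gives the stated bound. \qed


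\section{Proof of the average-case reduction}\label{average}

{\it Proof of Theorem} \ref{avg}. A proposed continued fraction can be checked elementarily, and trials can be repeated in parallel. By Theorem \ref{main} it therefore suffices to solve $\Euc$, on every input, with probability $n^{-O(1)}$.

Put $N=n^2$, and call $(\alpha,\beta)$ {\it solved} if it is one of the relatively prime pairs on which the oracle is correct. We ignore the exponentially small errors made in sampling from an interval with random bits.

{\it Step 1: modular inverses.} Let $a,b<2^n$ be relatively prime. The inverse of $a$ modulo the part of $b$ composed of primes up to $N^{\kappa+1}$ is elementary, by Chinese remaindering and Newton iteration. If $a_1,a_2$ are inverses of $a$ modulo $b_1,b_2$, then $a_1+a_2-aa_1a_2$ is an inverse modulo $b_1b_2$. So we may assume that all prime factors of $b$ exceed $N^{\kappa+1}$.

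Choose integers $u\in[0,b)$ and $k\in[0,2^N/b]$ at random, and put $\beta=(au\bmod b)+kb$. If $\beta>0$, choose $w\in[0,\beta)$ at random and put $\alpha=bw\bmod\beta$. Every pair $0<\alpha<\beta\leq2^N$ with $\gcd(\beta,b)=1$ arises with probability at least $4^{-N}/2$. At most $nN^{-\kappa-1}4^N$ pairs have $\gcd(\beta,b)>1$. So we hit a solved pair with probability $\gg N^{-\kappa}$.

Its continued fraction gives integers $\lambda,\mu$ with $\lambda\alpha+\mu\beta=1$. Writing $\alpha=bw-j\beta$, we find $(\mu-\lambda j)\,ua\equiv1$ mod $b$. By repetition, we can now compute inverses of any polynomial length with exponentially small probability of failure.

{\it Step 2: continued fractions.} Let $p/q$ be a convergent of $a/b$. It belongs to $Y_0$. We try all $t$, and so we may assume that $t$ is as in Lemma \ref{gap}. It suffices to find a basis of $\Z^2$ whose vectors have norm $\|\cdot\|_t$ at most $N^{O(1)}$. Indeed, by (\ref{det}) the coordinates of $(p,q)$ in such a basis are at most $N^{O(1)}$. We list all these combinations, over all $t$ and sufficiently many trials, and apply Lemma \ref{list}.

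By Lemma \ref{gap} and Minkowski's second theorem there is a matrix $\Gamma\in{\rm SL}_2(\Z)$, unknown to us, with $\|\xi\Gamma\|_t\asymp|\xi|$ for all row vectors $\xi$. Let $H=N^\kappa2^{N/2}$, and let $C$ be a large constant. Form a matrix $M$ from two independent random integer rows $(p',q')$ subject to
\[ |q'|\leq CH2^t,\qquad|p'-\lfloor q'x\rfloor|\leq CH2^{-t}. \]
As $H\geq2^t$, there are $O(H^2)$ choices for each row. Every integer matrix with entries at most $H$ in absolute value occurs as $M\Gamma^{-1}$, with probability $\gg H^{-4}$. The columns of $M$ and of $M\Gamma^{-1}$ generate the same lattice.

Let $\mathcal L_{\alpha,\beta}=\{(s,s')\in\Z^2:\ s'\equiv\alpha s\bmod\beta\}$. Call $(\alpha,\beta)$ {\it balanced} if $\beta\geq N^{-\kappa}2^N$ and this lattice has a basis with entries at most $H$.

If there is no such basis, the lattice contains a vector with $s\neq0$ and $|s|,|s'|\leq Z$, where $Z\ll\beta/H$. For fixed $\beta$ and $s$, with $g=\gcd(s,\beta)\leq Z$, this happens for at most $g(2Z/g+1)\leq3Z$ values of $\alpha$. Summing over $s$ and $\beta$, we see that only $O(N^{-2\kappa}4^N)$ pairs are unbalanced. Consequently, with probability
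\[ \gg N^{-\kappa}4^NH^{-4}=N^{-5\kappa}, \]
the matrix $M\Gamma^{-1}$ has entries at most $H$, and its columns are a basis of $\mathcal L_{\alpha,\beta}$ for a solved, balanced pair.

In this event we can compute the pair. We have $\beta=|\det M|$. The first row of $M$ is primitive, so Step 1 gives an integer combination of the columns with first entry $1$. Its second entry is $\alpha$ mod $\beta$.

The oracle now supplies the convergents $p_k/q_k$ of $\alpha/\beta$. Any two consecutive vectors $(q_k,\alpha q_k-\beta p_k)$ form a basis of $\mathcal L_{\alpha,\beta}$. Take $k$ with $q_k\leq\sqrt\beta<q_{k+1}$. The $k$th vector has length $\ll\sqrt\beta$, and also length $\gg\beta/H$ because the pair is balanced. Size-reducing the next vector against it gives a basis matrix $R$ with entries $O(H)$.

Finally, $R^{-1}M$ is unimodular, and $R^{-1}M\Gamma^{-1}$ has entries $O(H^2/\beta)=O(N^{3\kappa})$. So the rows of $R^{-1}M$ form a basis of $\Z^2$ with norms $O(N^{3\kappa})$, as required. \qed


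\section{Closing remarks}

The main question left open is whether the problems of Theorem \ref{main} lie in NC. For an algorithm it now suffices to treat the sign of $\s(a,b)$ or, with randomness, a small fraction of all continued fractions. For a hardness proof one may use lattice point counting in any fixed dimension.

We do not know whether the greatest common divisor or the modular inverse can be added to the list. The inverse of $a$ mod $b$ determines the fractional part of $12\,\s(a,b)$, whereas our reduction uses only its approximate size.

Finally, the circuits in section \ref{hecke} have a size of high polynomial degree. It would be interesting to know whether $n^{1+o(1)}$ signs of Dedekind sums suffice to recover a continued fraction in polylogarithmic depth.


\begin{thebibliography}{99}
\small

\bibitem{barvinok} A.~Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed, {\it Math. Oper. Res.} {\bf 19} (1994).

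\bibitem{bp} A.~Barvinok and J.~Pommersheim, An algorithmic theory of lattice points in polyhedra, in {\it New Perspectives in Algebraic Combinatorics}, MSRI Publ. {\bf 38} (1999).

\bibitem{bw} A.~Barvinok and K.~Woods, Short rational generating functions for lattice point problems, {\it J. Amer. Math. Soc.} {\bf 16} (2003).

\bibitem{bch} P.~Beame, S.~Cook, and H.~J.~Hoover, Log depth circuits for division and related problems, {\it SIAM J. Comput.} {\bf 15} (1986).

\bibitem{beck} M.~Beck, Dedekind cotangent sums, {\it Acta Arith.} {\bf 109} (2003), 109--130.

\bibitem{bgh} A.~Borodin, J.~von zur Gathen, and J.~Hopcroft, Fast parallel matrix and GCD computations, {\it Inform. and Control} {\bf 52} (1982).

\bibitem{cg} B.~Chor and O.~Goldreich, An improved parallel algorithm for integer GCD, {\it Algorithmica} {\bf 5} (1990).

\bibitem{deng} X.~Deng, On the parallel complexity of integer programming, {\it Proc. ACM SPAA} (1989).

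\bibitem{dvw} L.~Ducas and W.~van Woerden, On the lattice isomorphism problem, quadratic forms, remarkable lattices, and cryptography, {\it Proc. Eurocrypt} (2022).

\bibitem{er} F.~Eisenbrand and G.~Rote, Fast reduction of ternary quadratic forms, in {\it Cryptography and Lattices} (2001).

\bibitem{es} F.~Eisenbrand and G.~Shmonin, Parametric integer programming in fixed dimension, {\it Math. Oper. Res.} {\bf 33} (2008).

\bibitem{girstmair} K.~Girstmair, The Petersson-Knopp identity and Farey neighbours, arXiv preprint.

\bibitem{ghr} R.~Greenlaw, H.~J.~Hoover, and W.~Ruzzo, {\it Limits to Parallel Computation}, Oxford University Press, 1995.

\bibitem{hps} G.~Hanrot, X.~Pujol, and D.~Stehl\'e, Analyzing blockwise lattice algorithms using dynamical systems, {\it Proc. Crypto} (2011).

\bibitem{hickerson} D.~Hickerson, Continued fractions and density results for Dedekind sums, {\it J. Reine Angew. Math.} {\bf 290} (1977).

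\bibitem{kannan} R.~Kannan, Lattice translates of a polytope and the Frobenius problem, {\it Combinatorica} {\bf 12} (1992).

\bibitem{knopp} M.~Knopp, Hecke operators and an identity for the Dedekind sums, {\it J. Number Theory} {\bf 12} (1980).

\bibitem{knuth} D.~Knuth, Notes on generalized Dedekind sums, {\it Acta Arith.} {\bf 33} (1977).

\bibitem{lenstra} H.~W.~Lenstra, Jr., Integer programming with a fixed number of variables, {\it Math. Oper. Res.} {\bf 8} (1983).

\bibitem{schoenhage} A.~Sch\"onhage, Schnelle Berechnung von Kettenbruchentwicklungen, {\it Acta Inform.} {\bf 1} (1971).

\bibitem{spl} D.~Shallcross, V.~Pan, and Y.~Lin-Kriz, Planar integer linear programming is NC equivalent to Euclidean GCD, {\it SIAM J. Comput.} {\bf 27} (1998), 960--971.

\bibitem{sd} N.~Stephens-Davidowitz, Search-to-decision reductions for lattice problems with approximation factors (slightly) greater than one, {\it Proc. APPROX} (2016).

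\bibitem{williams} R.~Williams, Simulating time with square-root space, {\it Proc. STOC} (2025), arXiv:2502.17779.

\end{thebibliography}

\end{document}
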